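\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\ten}{\otimes}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Failure of character density]{Failure of character density in the center of $L^1(\G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaghmandan and Crann conjectured that, for every compact quantum group $\G$, the center of the convolution algebra $L^1(\G)$ is the closed linear span of the quantum characters. We disprove this conjecture. The counterexample can be taken to be a compact matrix quantum group. Equivalently, the finitely supported central elements need not be dense in the center of the Fourier algebra of a finitely generated discrete quantum group.
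\end{abstract}
\maketitle

\section{Introduction}

The characters of a compact group span a dense subspace of the class functions in each of the usual function spaces. Alaghmandan and Crann \cite{AC} proved the analogous statements in $L^2(\G)$ and $L^\infty(\G)$ for every compact quantum group $\G$, and conjectured that likewise
\begin{equation}\label{e:conj}
\mc Z(L^1(\G))=\overline{\mathrm{span}}\{\vphi_q^\alpha\mid\alpha\in\mathrm{Irr}(\G)\},
\end{equation}
where $\vphi^\alpha_q$ is the functional given by the quantum character of $\alpha$. They verified \eqref{e:conj} for Kac algebras, and when the dual has the central almost completely positive approximation property of \cite{CFY}. Daws, Krajczok and Voigt \cite[\S8]{DKV} weakened the latter hypothesis to the central approximation property. Han \cite{Han} recently gave a counterexample to the related question of Woronowicz on characters in the universal $C^*$-algebra. That example is of Kac type, so it satisfies \eqref{e:conj}. In this paper we show that \eqref{e:conj} is false in general (Theorem \ref{t:main}).

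Our quantum group is assembled from copies of $O_N^+$ and $SU_q(2)$, which are permuted by a profinite group. Centrality forces a functional to treat the copies alike, but on $SU_q(2)$ the relevant functionals have very small norm. This reduces the problem to constructing a function and an operator on a wreath product, with prescribed supports and nonzero pairing. Both are built as series with telescoping cancellations. We borrow several ideas: the Heisenberg estimate of Lafforgue and de la Salle \cite{LS}, its use with products of averages over root subgroups by Oppenheim \cite{Op}, the expanders of Alon, Lubotzky and Wigderson \cite{ALW}, Wyner's coset codes \cite{Wy}, the list-decoding argument of Zyablov and Pinsker \cite{ZP}, and the span programs of Karchmer and Wigderson \cite{KW}.

\section{Compact quantum groups}

We refer to \cite{NT} for the general theory. Let $\vphi$ be the Haar state, $u^\alpha$ the irreducible co-representations, $\rho_i$ the eigenvalues of their $F$-matrices, and $d_\alpha$ their quantum dimensions. Then $\vphi_q^\alpha=\vphi(\,\cdot\,\sum_i\rho_iu^\alpha_{ii})$. A functional on $\Pol(\G)$ is \emph{central} if it sends every $u^\alpha$ to a scalar matrix. The center $\mc Z(L^1(\G))$ consists of the normal central functionals, and $d_\alpha\vphi^\alpha_q$ sends $u^{\bar\alpha}$ to the identity and the other $u^\beta$ to zero.

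Three constants will be chosen in Lemma \ref{l:template}: a large integer $a$, then a small $c>0$, then a large integer $N$. By \cite{BDV}, $O_N^+$ and $SU_{q_0}(2)$, where $q_0+q_0^{-1}=-N$, come from two unitary fiber functors $\Phi^o,\Phi^c$ on one category. Its simple objects are the integers $n\geq0$, and $d_n\geq(N-1)^n$. For any two such functors there is a $*$-algebra $B(\Phi,\Phi')$ with a basis consisting of the entries of unitaries $X^n\in\Hom(\Phi'(n),\Phi(n))\ten B(\Phi,\Phi')$. It has a faithful state, again written $\vphi$, which kills the entries with $n\ne0$. The maps $X^n\mapsto X^n_{12}X^n_{13}$ make these algebras a cogroupoid, and $B(\Phi,\Phi)$ is the Hopf $*$-algebra of $\Phi$ \cite{BDV,Bi}.

In both quantum groups the character $\chi^1$ is semicircular and the $\chi^n$ are its Chebyshev polynomials. Write $s=\mathrm{sign}(\chi^1)=\sum_{n\geq1}\hat s_n\chi^n$ and put
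$$\psi=\langle\,\cdot\,\Omega,Js\Omega\rangle=\sum\nolimits_n\hat s_n\vphi^n_q,$$
where $\Omega$ is the Haar vector and $J$ the modular conjugation. Then $\vphi\pm\psi$ are states, and $\psi(u^n)$ is the same scalar $\hat s_n/d_n$ in both cases. On $O_N^+$ we have $\psi(s)=1$. The functional $\vphi(\,\cdot\,\rho_iu^n_{ii})=\vphi(\rho_i^{-1}u^n_{ii}\,\cdot\,)$ has norm at most $\min(\rho_i,\rho_i^{-1})^{1/2}d_n^{-1/2}$, by the orthogonality relations. Hence on $SU_{q_0}(2)$ we have
$$2^{2^a}\|\psi\|\leq\delta:=2^{2^a}\sum\nolimits_{n\geq1}(n+1)d_n^{-1/2},$$
and $\delta\to0$ as $N\to\infty$.

Let $V$ be a countable $\F_2$-vector space with two independent vectors $\lambda,\mu$, and let $\Gamma$ be a countable group of automorphisms of $V$ fixing both. A \emph{site} is an element of $X=V^a\times(V\setminus\{0\})$, and its first $a$ entries are its \emph{labels}. We add one $\Gamma$-fixed site $w_0\notin X$ with labels $(\lambda,0,\dots,0)$. Let $K=\Hom(V,\F_2)$, a compact group. For $\xi\in K$, let $\xi(w)\in\F_2^a$ be its values on the labels of $w$.

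For $t\in\F_2^a$ put $\bar t=t$ if $t\neq0$, and $\bar0=e_2$. The elements of the disjoint union of the groups $\Sigma_t=\F_2^a/\{0,\bar t\}$ are called \emph{slots}. Put $\Phi_j=\Phi^o$ if the slot $j$ is a zero coset, and $\Phi_j=\Phi^c$ otherwise. The group $K$ acts on pairs (site, slot) by $(w,j)\mapsto(w,j+\xi(w))$. Define
$$\mc P_\xi=\bigotimes\nolimits_{(w,j)}B(\Phi_j,\Phi_{j+\xi(w)}).$$
For a finitely supported family $\alpha=(\alpha_{w,j})$ of simple objects let $\Phi(\alpha)=\bigotimes\Phi_j(\alpha_{w,j})$. Then $\mc P_\xi^*=\prod_\alpha\Hom(\Phi(\xi\alpha),\Phi(\alpha))$. The cogroupoid structure gives $*$-homomorphisms $\mc P_{\xi+\sigma}\to\mc P_\xi\ten\mc P_\sigma$, dual to the product
\begin{equation}\label{e:conv}
(\omega\star\nu)_\alpha=\omega_\alpha\,\nu_{\xi\alpha},\qquad\omega\in\mc P_\xi^*,\ \nu\in\mc P_\sigma^*.
\end{equation}
The locally constant sections $\xi\mapsto y_\xi\in\mc P_\xi$ involving finitely many sites form a Hopf $*$-algebra. It is generated by the characters of $K$ and by the entries of unitary co-representations, one for each $w$ and $n$, whose $(j,j+\xi(w))$ block at $\xi$ is $X^n$ and whose other blocks vanish. So it is $\Pol(\G_0)$ for a compact quantum group $\G_0$, with Haar state $\int_K\vphi(y_\xi)\,d\xi$. The group $\Gamma$ acts on $\G_0$, and we let $\G$ be the crossed product \cite{Wa}. Thus $L^\infty(\G)=L^\infty(\G_0)\rtimes\Gamma$, and the elements of $\Gamma$ are group-like.

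Call $\alpha$ \emph{$\xi$-admissible} if it is supported on pairs $(w,j)$ with $j\in\Sigma_{\xi(w)}$. Then $\xi\alpha=\alpha$, so there is a functional $\delta_\alpha\in\mc P_\xi^*$ which is the identity at $\alpha$ and zero elsewhere. For $\sigma\in K$ put $\sigma\delta_\alpha=\delta_{\sigma\alpha}$.

\begin{lem}\label{l:central}
Let $\omega(yg)=\int_K\omega_{\xi,g}(y_\xi)\,d\xi$ for $y\in\Pol(\G_0)$ and $g\in\Gamma$.
\begin{enumerate}
\item If each $\omega_{\xi,g}$ is a $K$-invariant combination of the $\delta_\alpha$ with $\alpha$ $\xi$-admissible, then $\omega$ is central.
\item Every $\vphi^\beta_q$ has the above form, and for $\xi$-admissible $\alpha$ the component $(\omega_{\xi,g})_\alpha$ is then a scalar depending only on the $K$-orbit of $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The functionals $\nu\in\mc P_\sigma^*$, $\sigma\in K$, separate the points of $\Pol(\G_0)$. So $\omega$ is central if and only if $\int\omega_{\xi,g}\,d\xi$ commutes with all of them, for every $g$. By \eqref{e:conv}, $\delta_\alpha\star\nu=\nu\star\delta_{\sigma\alpha}$, which gives (1). In (2), $\omega_{\xi,g}$ is locally constant in $\xi$. Commutation therefore gives $(\omega_{\xi,g})_\alpha T=T(\omega_{\xi,g})_{\sigma\alpha}$ for every linear map $T:\Phi(\sigma\alpha)\to\Phi(\alpha)$, and (2) follows.
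\end{proof}

Now let $G=\F_2^{(X)}\rtimes\Gamma$. We write its elements as $(A,g)$, where $A\subset X$ is the finite set of \emph{lamps}. We say that $(A,g)$ is \emph{null} if $\lambda$ is not in the span of the labels of $A$.

Fix $\xi$ and $w\in X$. Let $\psi_j$ denote $\psi$ in the slot $j\in\Sigma_{\xi(w)}$, and set
$$\eta=\E_\epsilon\ \mathrm{sgn}\Big(\sum\nolimits_j\epsilon_j\Big)\bigotimes\nolimits_j(\vphi+\epsilon_j\psi_j),$$
where the $\epsilon_j$ are independent uniform signs. Here and below, unspecified tensor factors carry $\vphi$. The functional $\eta$ is $K$-invariant, $\vphi\pm\eta$ are states, and
\begin{equation}\label{e:eta}
\eta=r\psi_0+\eta',\qquad\|\eta'\|\leq\delta,\qquad r=2^{1-a}\,\E\Big|\sum\epsilon_j\Big|\asymp2^{-a/2}.
\end{equation}
Indeed, every term of $\eta'$ contains some $\psi_j$ with $j\neq0$.

Let $K'=\{\xi\mid\xi(\lambda)=0,\ \xi(\mu)=1\}$. For $\xi\in K'$ consider the slots $0$ and $e_1$ of $\Sigma_0$ at $w_0$. Let $\chi_0,\chi_1$ be their fundamental characters and $\delta_0,\delta_1$ the corresponding functionals $\delta_\alpha$. Put $\mathfrak m=\delta_0-\delta_1$ and $v=1_{K'}(\chi_0/N-\chi_1/2)$. For $\beta$ in the Fourier algebra $A(G)$ define
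\begin{equation}\label{e:p}
p(\beta)(yg)=\sum\nolimits_A\beta(A,g)\int_{K'}(\mathfrak m\ten\eta^{\ten A})(y_\xi)\,d\xi .
\end{equation}
The states $\vphi\pm\eta$ define a state-preserving unital completely positive map from the algebra at a site to $\C[\F_2]$. Tensoring these maps, slicing with $\mathfrak m$ and integrating gives a normal $\Gamma$-equivariant completely bounded map $L^\infty(\G_0)\to VN(\F_2^{(X)})$. It extends to the crossed products, and $p$ is the pre-adjoint of the extension. So $p:A(G)\to L^1(\G)$ is bounded.

Let $s_w\in L^\infty(\G_0)$ be the section equal to $s$ in the zero slot of $\Sigma_{\xi(w)}$ at $w$. Then $i(A,g)=\prod_{w\in A}s_w\,g$ defines a trace-preserving embedding $i:VN(G)\to L^\infty(\G)$, and
\begin{equation}\label{e:pair}
p(\beta)(v\,i(x))=\tfrac12\langle\beta,T_rx\rangle,
\end{equation}
where $T_r$ is the unital completely positive multiplier $(A,g)\mapsto r^{|A|}$.

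\begin{lem}\label{l:null}
If $x\in VN(G)$ is supported on null elements, then every $\vphi_q^\beta$ annihilates $v\,i(x)$.
\end{lem}

\begin{proof}
Only finitely many Fourier coefficients of $x$ contribute, so we may take $x=(A,g)$. Choose $\sigma\in K$ killing the labels of $A$, with $\sigma(\lambda)=1$. It fixes all slots over $A$ and exchanges the two slots occurring in $v$. Expand each $s_w$ in characters and apply Lemma \ref{l:central}(2). The two terms of $v$ then cancel.
\end{proof}

\section{Finite constructions}

From now on $k$ is a large integer, $n=n_k=2^k$ and $\eps=k^{-5}$. A quantity is \emph{polynomial} if it is at most $k^{O(1)}$, and \emph{quasi-polynomial} if it is at most $\exp((\log k)^{O(1)})$. Implied constants depend only on $a,c,N$. Group algebras carry the reduced $C^*$-norm.

A \emph{coset} is a translate of a subgroup, and a map between cosets is \emph{affine} if it is a translate of a homomorphism. The indicator of a finite coset has norm one in the Fourier algebra. We write $[\mc D]$ for the average of a finite multiset $\mc D$ in a group. If the group $Q$ is finite and $\|[\mc D]-[Q]\|=O(\eps)$, we call $\mc D$ a \emph{sample} of $Q$. Samples of size $O(\eps^{-2}\log|Q|)$ exist \cite{AR}. The following variant of \cite{ALW} gives much smaller ones in some groups.

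\begin{lem}\label{l:sample}
Let $Q=H\times C$ be a finite group with $C$ a cyclic $3$-group, and let $B$ be a finite free $\F_2[Q]$-module. If $\dim B/|C|$ and $\log|Q|$ are polynomial, then $B\rtimes Q$ has a sample of polynomial size.
\end{lem}

\begin{proof}
At most $2^{3^j\dim B/|C|}$ characters $z\ne0$ of $B$ have a $C$-orbit of size $3^j$. The $3^j$-th cyclotomic polynomial is irreducible over $\F_2$, so such an orbit splits into at most three linearly independent sets of equal size. Let $\mc D$ consist of $d$ random elements of $B$. By Hoeffding's inequality, the average of $z$ over $C\mc D$ exceeds $\eps$ in modulus with probability at most $6\exp(-\eps^2d3^j/6)$. So for some polynomial $d$ we can arrange $\|[Q][\mc D][Q]-[B\rtimes Q]\|\leq\eps$. Now replace each $[Q]$ by a sample.
\end{proof}

The next lemma provides averages that are almost invariant under many prescribed automorphisms. Its proof follows the method of \cite{LS,Op}.

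\begin{lem}\label{l:mixer}
Let $V_*,U,O$ be $\F_2$-spaces of countably infinite dimension. Consider a quasi-polynomial number of automorphisms $\gamma$ of $V_*\oplus U$ fixing $V_*$ pointwise, extended by the identity on $O$. There is a multiset $M$ of automorphisms of $V_*\oplus U\oplus O$ fixing $V_*$ pointwise such that each of the elements $[M]\gamma-[M]$ and $\gamma[M]^*-[M]^*$ is a quasi-polynomial sum
$$\sum\nolimits_j\ms c_j\,g_j\,x_j\,g_j',\qquad\sum|\ms c_j|\leq k.$$
Here $g_j,g_j'$ are automorphisms of the same kind as those in $M$. Each $x_j$ lies in the group algebra of a subgroup of such automorphisms, isomorphic to a group $H_k$ of polynomial order, and $\|x_j\|\leq\eps^2$, $\|x_j\|_{\ell^1}\leq2$. The group $H_k$ and the quasi-polynomial number $|M|$ depend only on $k$, and the coefficients range over a finite set depending only on $k$.
\end{lem}

\begin{proof}
Identify $V_*\oplus U\oplus O$ with $U_0\oplus\dots\oplus U_4$, where $U_0=V_*$, $U_1=U\oplus U\oplus\cdots$ has $U$ as its first summand, and all $U_i$ are isomorphic. We use the elementary matrices $E_{ij}(x)$, $x\in\mathrm{End}(U_1)$, with $j\neq0$. They fix $V_*$. Each $\gamma$ is the product of some $E_{01}(x)$ and an automorphism $\gamma_0$ of $U$. In turn, $\gamma_0$ is the product of the two automorphisms
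$$(\gamma_0,\gamma_0,\dots)\oplus(\gamma_0^{-1},\gamma_0^{-1},\dots),\qquad(1,\gamma_0^{-1},\dots)\oplus(\gamma_0,\gamma_0,\dots)$$
of $U_1\oplus U_2$. By Whitehead's lemma, $\gamma$ is thus a product of $13$ elementary matrices.

Choose endomorphisms $s_0,s_1,t_0,t_1$ with $t_is_j=\delta_{ij}$. For binary words of equal length they give products with $t_\alpha s_\beta=\delta_{\alpha\beta}$. Index the entries $x_\alpha$ just obtained by words of a common length $(\log k)^{O(1)}$, and put $z=\sum s_\alpha x_\alpha t_\alpha$. Then $x_\alpha=t_\alpha zs_\alpha$. Using $[E_{il}(x),E_{lj}(y)]=E_{ij}(xy)$, each $\gamma$ is a word of length $(\log k)^{O(1)}$ in the involutions $E_{ij}(x)$ with $i,j\leq3$ and $x\in\{1,s_0,s_1,t_0,t_1,z\}$.

Let $b$ be minimal with $2^{1-2^{b-1}}\leq\eps^2$, and let $D=2b+2$. Let $R_D$ be the span of the monomials of length at most $D$ in $s_0,s_1,t_0,t_1,z$. Let $X_{ij}$ be the average of $E_{ij}(R_D)$, indexed by formal sums of monomials. Write $f\approx f'$ if $f-f'$ has the form in the statement with $\sum|\ms c_j|=2^{O(b)}=(\log k)^{O(1)}$.

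Suppose that $x,y$ are monomials of length at most $D-b$ with $xy\neq0$. The elements $E_{il}(xt_\alpha)$ and $E_{lj}(s_\alpha y)$, $|\alpha|=b$, generate an extraspecial group $H_k$ of order $2^{2^{b+1}+1}$, with center generated by $e=E_{ij}(xy)$. Let $p_1,p_2$ be the averages over the two abelian subgroups generated by these families. In the irreducible representation where $e=-1$ they are rank one projections with $\|p_1p_2\|=2^{-2^{b-1}}$. So $\|p_1p_2(1-e)\|\leq\eps^2$. Since $X_{il}p_1=X_{il}$ and $p_2X_{lj}=X_{lj}$, we obtain
\begin{equation}\label{e:insert}
X_{il}\,E_{ij}(u)\,X_{lj}\approx X_{il}X_{lj},\qquad u\in R_{D+2},
\end{equation}
by adding one monomial at a time. The same holds with the outer factors exchanged.

Put $Y^-=X_{41}X_{42}X_{43}$, $Y^+=X_{04}X_{14}X_{24}X_{34}$ and $[M]=Y^-Y^+$. Given $i\leq3$, choose $j\in\{1,2,3\}\setminus\{i\}$. For $u\in R_{D+2}$, three applications of \eqref{e:insert} give
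$$[M]\approx Y^-X_{ij}Y^+\approx Y^-X_{ij}Y^+E_{i4}(u)\approx[M]E_{i4}(u).$$
Let $g$ be one of our involutions, and let $Y'$ be defined like $Y^+$ with $D+1$ in place of $D$. Then $gY'g$ is the average over a subgroup of $\prod_iE_{i4}(R_{D+2})$ containing $\prod_iE_{i4}(R_D)$. Hence
$$[M]g\approx Y^-Y'g=Y^-gY^+(gY'g)\approx[M](gY'g)\approx[M].$$
Telescoping along the words for $\gamma$ and $\gamma^{-1}$, and taking adjoints in the second case, finishes the proof.
\end{proof}

Fix $C_1$ with $|H_k|\leq k^{C_1-1}$, and put $m=m_k=\lceil n/k^{C_1}\rceil$. Fix Lipschitz functions $\vartheta,F:[-1,1]\to[0,1]$ such that $\vartheta=0$ on $[-1,r/2]$, $\vartheta=1$ on $[3r/4,1]$, $F=0$ on $[-1,3r/4]$ and $F(r)=1$. For a finite set $Y$, let $\overline Y\in\C[\F_2^Y]$ be the average of the standard generators. Then $\vartheta(\overline Y)$ and $F(\overline Y)$ are defined by functional calculus.

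Suppose that $m\leq|Y|=O(n)$. By Hoeffding's inequality and a union bound over the characters of $\F_2^Y$, there is a polynomial family of $m$-subsets $Y_s\subset Y$ with the following property. At every character, $|\overline{Y_s}-\overline Y|\leq\eps$ for all but an $\eps$-fraction of the indices $s$. We call such a family a \emph{sampler}. In the same way one obtains samplers consisting of partitions of $Y$ into boundedly many $m$-subsets.

\begin{lem}\label{l:template}
Let $R=r^2/16$ and $\ell=2\lfloor cn\rfloor$. For suitable $a,c,N$ and all large $k$ there exist
\begin{itemize}
\item for each $w\in[n]=\{1,\dots,n\}$, an $a$-tuple of labels in $\F_2^\ell$, all labels together spanning $\F_2^\ell$;
\item a linear map $S:\F_2^n\to\F_2^{\lfloor Rn\rfloor}$ and a sampler $(Y_s)$ of $[n]$;
\item a polynomial family of $m$-dimensional affine subspaces $\Xi_i\not\ni0$ of $\F_2^{\lfloor Rn\rfloor}$, and self-adjoint contractions $\tau_i\in\C[\F_2^n]$ supported on $S^{-1}(\Xi_i)$,
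\end{itemize}
with the following properties.
\begin{enumerate}
\item $\|\E_i\tau_i-\vartheta(\overline{[n]})\|=O(\eps)$.
\item $S$ is surjective, and injective on each $\F_2^{Y_s}$. The projections of the $am$ labels of $Y_s$ to the last $\ell/2$ coordinates are linearly independent.
\item Call $A\subset[n]$ \emph{good} if it lies in some $S^{-1}(\mathrm{span}\,\Xi_i)\setminus\{0\}$ or some $(\ker S\setminus\{0\})+\F_2^{Y_s}$. For independent functionals $\sigma,\xi$ on $\F_2^\ell$ let $Z=\{w\mid\sigma(w)\in\{0,\overline{\xi(w)}\}\}$. Then
$$\sum_{\sigma,\xi}\ \sum_{A\ \mathrm{good}}\ \sum_{A'\subset A,\ |A'|\leq cn}2^{|A'|}\,r^{|(A\setminus A')\cap Z|}\,\delta^{|A\setminus(A'\cup Z)|}\leq2^{-4cn}.$$
Also $4^n\delta^{cn}\leq2^{-4cn}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a sampler. Choose polynomially many random $m$-dimensional subspaces $\Xi_i^0$, so that every nonzero vector is orthogonal to at most an $\eps$-fraction of them. Let $\Xi_i\neq\Xi_i^0$ be a translate of $\Xi_i^0$. Then choose the labels and $S$ uniformly at random. Property (2) holds with high probability because $m=o(n)$.

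A given $w$ lies in $Z$ with probability $2^{1-a}$. So for small $c$, with high probability, $|Z|\leq2^{2-a}n$ for all $\sigma,\xi$. The sum in (3), extended over all $A$, is then at most
$$4^\ell\,2^{cn}\binom{n}{\leq cn}(1+r)^{2^{2-a}n}(1+\delta)^n .$$
Since $r2^{-a}/R\to0$ as $a\to\infty$, this is at most $2^{Rn/2}$ for large $a$, small $c$ and large $N$. A given $A\neq0$ is good with probability at most $2^{o(n)-Rn}$. Markov's inequality now gives (3), provided that $c<R/10$.

Identify characters of $\F_2^n$ with vectors $f\in\F_2^n$. The set $\mc B$ on which $\overline{[n]}\geq r/2$ has at most $2^{(1-2R)n}$ elements. Put $\mc L(f)=\{z\mid f+S^Tz\in\mc B\}$, and fix an integer $t>1/R$. The probability that some $\mc L(f)$ contains $t$ independent vectors is at most $2^n2^{tRn}2^{-2tRn}$, which tends to zero. So we may assume that $|\mc L(f)|\leq2^t$ for all $f$, as in \cite{ZP}.

If exactly one $z\in\mc L(f)$ is orthogonal to $\Xi_i^0$, let $\tau_i(f)$ be $(-1)^{z\cdot\Xi_i}$ times the value of $\vartheta(\overline{[n]})$ at $f+S^Tz$. Otherwise let $\tau_i(f)=0$. Then $\tau_i(f+S^Tz)=(-1)^{z\cdot\Xi_i}\tau_i(f)$ for $z\perp\Xi_i^0$, which is the support condition. Finally, $\tau_i$ agrees with $\vartheta(\overline{[n]})$ at $f$ unless a nonzero element of $\mc L(f)$ is orthogonal to $\Xi_i^0$. This gives (1).
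\end{proof}

A \emph{copy of level $k$} is a set of sites $Y\subset X$, identified with $[n_k]$, whose labels are the images of those in Lemma \ref{l:template} under a linear injection $\F_2^\ell\to V$. We require that the image $W(Y)$ of this injection contain $\mu$.

A finite coset $D\subset G$ is \emph{blocked at level $k$} if there are boundedly many vectors $\lambda_j$ with sum $\lambda$ and, for each $j$, a partition of $D$ into at most $2^{cn}$ cosets with the following properties. Each part comes with a copy $Y_j$ of level $k$ or $k+1$ such that $\lambda_j\in W(Y_j)$. For $(A,g),(A',g')$ in that part, $A\cap Y_j$ is good and $g'g^{-1}$ fixes $Y_j$ pointwise. The copies attached to any one element of $D$ are disjoint.

\begin{lem}\label{l:blocked}
If $D$ is blocked at level $k$, then $p(1_D)$ is within $O(2^{-2cn})$ of $\mc Z(L^1(\G))$.
\end{lem}

\begin{proof}
Let $Y$ be a copy and $W=W(Y)$. For good $A\subset Y$, $u\in W$ and $\xi\in K'$ put
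$$\eta^A_\circ=\sum_{A'\subset A,\ |A'|\leq c|Y|}(r\psi_0)^{\ten A\setminus A'}\ten\eta'^{\ten A'},\qquad
\eta^A_u=\sum_{\sigma\in W^*,\ \sigma(\mu)=0}(-1)^{\sigma(u)}\sigma\eta_\circ^A .$$
Every $\sigma\neq0$ in this sum is independent of $\xi|_W$. We have $\|\sigma\eta'\|\leq2$ and $\|r\sigma\psi_0\|\leq r$ at every site, and $\|r\sigma\psi_0\|\leq\delta$ outside $Z$. By \eqref{e:eta} and Lemma \ref{l:template}(3),
\begin{equation}\label{e:err}
\sum\nolimits_{A\ \mathrm{good}}\ \sup\nolimits_{\xi,u}\|\eta^A_u-\eta^{\ten A}\|\leq2^{-3cn}.
\end{equation}
As $\xi$ acts trivially on these functionals, an arbitrary $\sigma\in K$ multiplies $\eta^A_u$ by $(-1)^{\sigma(u)+\sigma(\mu)\xi(u)}$. It multiplies $\mathfrak m$ by $(-1)^{\sigma(\lambda)}$.

In formula \eqref{e:p} for $p(1_D)$, replace each factor $\eta^{\ten A\cap Y_j}$ by $\eta_{\lambda_j}^{A\cap Y_j}$. Since $\sum\lambda_j=\lambda$ and $\xi(\lambda)=0$, the signs cancel. So the result is central by Lemma \ref{l:central}(1).

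Expand its difference from $p(1_D)$ according to the nonempty set $I$ of indices $j$ at which the error in \eqref{e:err} is taken. For $j\in I$, fix the part of the $j$-th partition and the set $A\cap Y_j$. What remains is a coset of a subgroup whose image $\Gamma'$ in $\Gamma$ fixes these $Y_j$ pointwise. Slicing with the error functionals on these sites is $\Gamma'$-equivariant. The argument for the boundedness of $p$ therefore bounds this term by a constant times the product of the suprema in \eqref{e:err}. The total is $O(\sum_I(2^{cn}2^{-3cn})^{|I|})$.
\end{proof}

Our last tool converts a sum of norms into a maximum. Let $q=q_k\asymp k^4$ be a power of two, and put
$$\varrho=\lceil k^{1/5}\rceil,\quad\F=\F_{q^{2\varrho}},\quad L=\F^4,\quad\mc A_k=\Hom_{\F_q}(L,\F_q^{20\varrho}),\quad\Lambda=\frac{q^{\varrho-1}-1}{q-1}.$$
Thus $|\mc A_k|=2^{o(k)}$. Lines and subspaces of $L$ are taken over $\F_q$. Let $\nu(L')\in\C[\mc A_k]$ be the average of the $\alpha$ with kernel exactly $L'$. Let $u_l$ be the indicator of the subgroup $\{\alpha\mid l\subset\ker\alpha\}$.

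Consider a bipartite graph of quasi-polynomial size, and give each node $C$ a set $\mc L_C$ of lines as follows. Any four of the $q^{2\varrho}$ spaces $\F(1,x,x^2,x^3)$ are independent. A \emph{special} node receives all lines of a $\varrho$-dimensional subspace $L_C$ of one of these spaces. Special nodes must be pairwise non-adjacent. Every other line is placed in a space of its own. The \emph{weight} of $C$ is $\ms w_C=|\mc L_C|/\Lambda$. It is about $q$ for special nodes. For the other nodes it can be prescribed up to $1/\Lambda$, subject to $\ms w_C$ and $\ms w_C^{-1}$ being quasi-polynomial. An error is \emph{negligible} if it is at most $q^{-\varrho/2}$.

\begin{lem}\label{l:weights}
For adjacent $C,D$ let $x_{CD}=x_{DC}$ be operators of quasi-polynomial norm, and let $x_C=\sum_Dx_{CD}$. There are mutually orthogonal projections $P_C\in\C[\mc A_k]$ such that, up to negligible errors,
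$$P_C=\sum_{l\in\mc L_C}(\nu(l)-\nu(0)),$$
$$\Lambda\sum_{\{C,D\}}\E_{l\in\mc L_C,\,l'\in\mc L_D}(\nu(l+l')-\nu(0))\ten x_{CD}=\sum_C\frac{P_C\ten x_C}{\ms w_C}.$$
For special $C$, with $L'$ ranging over the hyperplanes of $L_C$, the elements $\E_{L'}\nu(L')-\nu(0)-P_C/\ms w_C$ have norm $O(q^{-2})$ and, up to negligible errors, mutually orthogonal supports.
\end{lem}

\begin{proof}
The dual of $\mc A_k$ is $\Hom(\F_q^{20\varrho},L)$. Up to $O(q^{-12\varrho})$, $\nu(L')$ is the projection onto the characters with image in $L'$. Let $P_C$ project onto the characters whose image belongs to $\mc L_C$. At these characters the two sides of the second identity agree. Any other nontrivial character has its image in at most one of the planes $l+l'$, and contributes at most $\|x_{CD}\|/(\Lambda\ms w_C\ms w_D)$. Finally, a random hyperplane of $L_C$ contains a given line of $L_C$ with probability $1/\ms w_C$, and a given plane with probability at most $q^{-2}$.
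\end{proof}

\section{Central subalgebras}

We shall construct $\omega\in A(G)$, a limit of combinations of blocked cosets, and $x\in C^*_r(G)$, supported on null elements, with $\langle\omega,T_rx\rangle$ close to $-1$. The construction has stages $k\geq k_0$. Stage $k$ is controlled by a bounded family of copies of level $k$, its \emph{reader}, which decides which elements are null and which are blocked. The purpose of stage $k$ is to install the reader of stage $k+1$.

\subsection*{The groups}
Let $J$ be the constant of Lemma \ref{l:reader} below, which depends only on $c$. Take
$$V=V_*\oplus V_{k_0}\oplus V_{>k_0},\qquad V_{>k}=O_k\oplus V_{k+1}\oplus V_{>k+1},$$
with all summands of countably infinite dimension. Here $V_*$ has basis $\lambda$, $\mu$ and $\kappa_{k,j}$ for $k\geq k_0$, $1\leq j\leq J$. Let $P_k$ be the group generated by the lamps with entries in $V_*\oplus V_{>k}$ and by the automorphisms of that space fixing $V_*$ pointwise, extended by the identity. Fix a set $I_k$ of $(J+1)m_{k+1}$ sites whose entries are independent vectors of $V_{>k+1}$.

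Let $\mc T_k$ be a group $\F_2^{2j}$ of polynomial order, partitioned into two samples $\mc T_k^0,\mc T_k^1$. The level sets of the inner product form will do. Let $Q_k=H_k\times C_k$, where $C_k$ is a cyclic $3$-group of order $\asymp n/k^{C_2}$, and $C_2$ is a constant fixed below. Let $B_k$ be a free $\F_2[Q_k]$-module of dimension between $cn/200$ and $cn/100$. Put
$$\mc R_k=(B_k\rtimes Q_k)^{\lceil1000/c\rceil},\qquad\mc S_k=\mc T_k\times\mc A_k\times\mc R_k\times\mc R_k,\qquad G_k=\mc S_k\times\mc S_{k+1}\times P_k .$$
By Lemma \ref{l:sample}, $\mc R_k$ has a sample $\mc M_k$ of polynomial size. Let $\mc E_k\subset\mc S_k$ be the product of $\mc T_k^0$, a sample of $\mc A_k$ of polynomial size, and two copies of $\mc M_k$.

\subsection*{Readers}
The \emph{view} of $g\in\mc S_k\times\mc S_{k+1}$ is its component $(t,\alpha,t',\alpha')$ in $\mc T_k\times\mc A_k\times\mc T_{k+1}\times\mc A_{k+1}$. There are $2^{o(k)}$ views. The \emph{register part} of $g$ is its component in $\mc R_k^2\times\mc R_{k+1}^2$. We write this last group as $B\rtimes Q$.

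A \emph{table} assigns to each view a \emph{flag} in $\{0,\dots,J\}$ and an \emph{entry}. The entry is $B\rtimes Q$, or empty, or of the form $(y+B')\ms q$ with $y\in B$, $\ms q\in Q$ and $B'$ in a list $\mc B_k$ of subspaces of $B$. We require that $|\mc B_k|(|Q_k|+|Q_{k+1}|)=o(n)$. An element is \emph{accepted} if its register part lies in the entry of its view, and \emph{rejected} otherwise.

\begin{lem}\label{l:reader}
For every table there are a faithful action of $\mc S_k\times\mc S_{k+1}$ on $V_k$ and copies $X_1,\dots,X_J$ of level $k$, with entries in $V_*\oplus V_k$, each declared left or right. The action on the translates of $X_j$ factors through a quotient $\mc Q_j$ of order at most $2^{cn/10}$, and the sets $hX_j$, for $h\in\mc Q_j$ and $j\leq J$, are pairwise disjoint. Put $X_j(g)=X_j$ for left copies and $X_j(g)=gX_j$ for right copies, and let $W_j(g)=W(X_j(g))$. Then the following hold.
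\begin{enumerate}
\item If $g$ is accepted with flag $f$, some functional $\sigma$ kills all $W_j(g)$, equals $1$ on $\lambda$ and on $\kappa_{k+1,f}$ (if $f\neq0$), and kills the other basis vectors of $V_*$. If $f\neq0$, then $\lambda+\kappa_{k+1,f}$ is a sum of vectors in the spaces $W_j(g)$ that depend only on the view.
\item The rejected elements form a disjoint union of $2^{o(n)}$ cosets. On each of them there are constant vectors $\lambda_j\in W_j(g)$ with sum $\lambda$.
\item $\lambda\in W(hX_j)+W(h'X_j)$ whenever $h\neq h'$ in $\mc Q_j$, and $\kappa_{k,j}\in W_j(g)$.
\item For any choice of subsets $Y_{s_j}\subset X_j(g)$ from the sampler, all entries of their sites are independent modulo $V_*$. For any $l$, the functional in (1) can be changed to equal $1$ on $\kappa_{k,l}$ while still killing the labels of $Y_{s_l}$ and all $W_j(g)$ with $j\neq l$. Its other values on the basis of $V_*$ are unchanged.
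\end{enumerate}
\end{lem}

\begin{proof}
We describe vectors of $V_k$ as linear forms in the coordinates of an unknown functional $\sigma$, and subspaces as systems of equations. Write $B\rtimes Q=\prod_jB^j\rtimes Q^j$ as the product of its boundedly many factors. For $B'\in\mc B_k$ choose a linear map $\Theta_{B'}:B\to B$ with kernel $B'$, and components $\Theta_{B'}^{ij}:B^j\to B^i$. Let $U_0$ be the regular representation over $\F_2$ of the group of views. Let $y\ms q\in B^j\rtimes Q^j$ act on $U_{ij}=\F_2[Q^j\times\mc B_k]\oplus B^i$ by
$$y\ms q\,(\delta_{\ms q',B'},u)=\big(\delta_{\ms q\ms q',B'},\ u+\Theta^{ij}_{B'}((\ms q\ms q')^{-1}y)\big).$$
For each index $e$, equal to $0$ or to a pair $ij$, introduce variables $\sigma_e,\sigma_e'\in U_e$. The group acts on $\sigma_e$ and fixes $\sigma'_e$. The \emph{left block} of index $e$ is the system $\sigma_e=\sigma_e'$. The \emph{right block} is $\sigma_e=\Upsilon_e$, where
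$$\Upsilon_0=\sigma(\lambda)\delta_1,\qquad\Upsilon_{ij}=\sum\nolimits_{\ms v}\sigma_0'(\ms v)\,(\delta_{(\ms q_{\ms v}^j)^{-1},B_{\ms v}'},0).$$
The sum is over the views $\ms v$ with entries of the form $(y_{\ms v}+B'_{\ms v})\ms q_{\ms v}$. We also impose the following equations, which involve only fixed variables:
\begin{itemize}
\item $\sigma_0'(\ms v)=0$ if the entry of $\ms v$ is empty;
\item the first component of $\sigma'_{ij}$ is $\sum_{\ms v}\sigma'_0(\ms v)\delta_{1,B'_{\ms v}}$;
\item for each $i$, the sum over $j$ of the second components of $\sigma'_{ij}$ is the $i$-th component of $\sum_{\ms v}\sigma_0'(\ms v)\Theta_{B'_{\ms v}}(y_{\ms v})$;
\item $\sigma(\kappa_{k+1,f})$ is the sum of $\sigma'_0(\ms v)$ over the views with flag $f$, for $f\neq0$.
\end{itemize}
Split these $O(n)$ equations into boundedly many further left blocks of at most $cn/10$ equations each, with trivial quotient $\mc Q_j$.

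The quotient attached to a block of index $0$ is the group of views, and that attached to a block of index $ij$ is $B^j\rtimes Q^j$. It has a representation of dimension at most $cn/40$ containing a vector $u_e$ with trivial stabilizer. Add to the block a new variable in this representation, with the equation that it equals $\sigma(\lambda)u_e$. Two distinct translates of the block then force $\sigma(\lambda)=0$.

We now have $J$ blocks, where $J$ can be taken independent of $k$. Let $W_j$ be spanned by the equations of the $j$-th block, by $\mu$ and $\kappa_{k,j}$, and by enough new fixed vectors to have dimension $\ell$. Identify $\F_2^\ell$ with $W_j$ so that the last $\ell/2$ coordinates go to new vectors. As last entries of the sites of $X_j$, take $n$ free generators of a new $\F_2[\mc Q_j]$-module. This gives disjointness, faithfulness and (3). Property (4) follows from (1) and Lemma \ref{l:template}(2), by adjusting $\sigma$ on the new vectors of $W_l$.

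Translate the right blocks by $g$, which has view $\ms v$, and set $\sigma(\lambda)=1$. The blocks of index $0$ and $ij$ give $\sigma_0'=\delta_{\ms v}$ and $\sigma'_{ij}=g\Upsilon_{ij}$. The first three kinds of fixed equations then hold exactly when $g$ is accepted. This proves (1).

For (2), fix the view and the $Q$-component of $g$. Each fixed equation becomes an affine condition on the $B$-component. Fix also the first violated equation, which has the form $\sum_e\phi_e(\sigma'_e)=0$. Substituting $\sigma_{ij}'=\sigma_{ij}=g\Upsilon_{ij}$ and then $\sigma_0'=\sigma_0=\sigma(\lambda)\delta_{\ms v}$ turns it into $\sigma(\lambda)=0$. The vectors used in these substitutions depend only on the linear forms $\phi_{ij}(g\Upsilon_{ij})$ in $\sigma'_0$. These forms are described by $2^{o(k)}$ bits, each affine in the $B$-component. Fixing them too gives the required cosets.
\end{proof}

A reader thus embeds $G_k$ in $P_{k-1}$. Fix $\vec i=(i_1,\dots,i_J)$. Let $\mc N$ be the group of lamp configurations on the sets $hX_j$ whose restriction to each $hX_j$ lies in $S^{-1}(\Xi^0_{i_j})$. Let $b_L$ be a configuration lying in $S^{-1}(\Xi_{i_j})$ on each left copy $X_j$ and empty elsewhere, and define $b_R$ likewise for the right copies. Let $\tau_L$ and $\tau_R$ be the products of the $\tau_{i_j}$, placed on the left and right copies respectively. For $D\subset G_k$, $\beta\in A(G_k)$ and $x\in C^*_r(G_k)$, define the \emph{decorations}
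$$\widehat D=b_L\mc ND\,b_R,\qquad\widehat\beta(b_L\ms ng\,b_R)=\beta(g)\ \ (\ms n\in\mc N),\qquad\widehat x=\tau_Lx\tau_R,$$
with $\widehat\beta=0$ off $\widehat G_k$. Decoration takes cosets to cosets and does not increase norms. An element of $\widehat G_k$ over $g$ has good lamps on each $X_j(g)$, and good or no lamps on the other translates. Its $j$-th \emph{syndrome} is the sum of $SA$ over all translates of $X_j$; this is an affine map to $\Xi_{i_j}$. The elements in the support of $\widehat x$ have no lamps on the other translates.

\subsection*{One stage}
Write $G_k=\mc A_k\times\mc R_k\times\mc R_k\times G_k'$, where $G_k'=\mc T_k\times\mc S_{k+1}\times P_k$. Let $\pi$ denote projection to $\mc S_{k+1}$. We regard $\widehat G_{k+1}$ as a subset of $\mc S_{k+1}\times P_k$ through $h\mapsto(\pi(h),h)$.

Stage $k$ will use a multiset $M_k$ from Lemma \ref{l:mixer}, whose size is known in advance. Let $\iota=(\ms s,g,g',\ms m)$ range over $\mc E_{k+1}\times M_k\times M_k^{-1}\times\mc M_k$. This index set has quasi-polynomial size $\ms N_k$. Reserve a subspace $L_\iota$ for each $\iota$, as for a special node. By random sampling, choose an average $\nu_\iota$ of quasi-polynomially many elements of $\mc A_k$, whose kernels are hyperplanes of $L_\iota$, that is within $q^{-2}/\ms N_k$ of $\E_{L'}\nu(L')$.

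Fix a linear embedding $\theta$ of $\F_2^{I_k}$ in the abelian normal subgroup $B_k^{\lceil1000/c\rceil}$ of $\mc R_k$. Let $z_\iota$ be the average, over $\ms m'\in\mc M_k$ and $t\in\mc T_k^0$, of the image of $F(\overline{I_k})$ under the map
$$A\mapsto(\theta(A)\ms m,\ \ms m',\ t,\ \ms s,\ gAg').$$
Put $\zeta_k=\E_\iota\,\nu_\iota\ten z_\iota$. It is an average of contractions, each supported on a coset parametrized by $A$. We call these the \emph{entrance cosets} of stage $k$.

Suppose that $M_{k+1}$ and the reader of stage $k+1$ have been chosen. We use the following parameters:
\begin{itemize}
\item $t\in\mc T_k^1$, $\ms s\in\mc E_{k+1}$, $\ms s'\in\mc E_{k+2}$;
\item $(g,g')\in M_k\times M_k^{-1}$ and $(g_1,g_1')\in M_{k+1}\times M_{k+1}^{-1}$;
\item a partition $\Pi=(\Pi_0,\dots,\Pi_J)$ from a sampler of $I_k$;
\item an $m_{k+1}$-subset $Y_{s_0}$ from a sampler of $I_{k+1}$;
\item indices $s_1,\dots,s_J$ and $\vec i$ from Lemma \ref{l:template} at level $k+1$.
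\end{itemize}
Put $h=(\ms s,\ms s',g_1g_1')\in G_{k+1}$ and $\phi_\Pi=F(\overline{\Pi_0})\prod_{j\geq1}\vartheta(\overline{\Pi_j})$. Averaging over the parameters, define elements of $\C[G_k']$ by
\begin{align*}
f_{-1}&=\E\ t\ten\ms s\ten g\,\phi_\Pi\,g',\\
f_l&=\E\ t\ten\ms s\ten g\Big(F(\overline{g_1Y_{s_0}})\prod_{1\leq j\leq l}\tau_{i_j}\prod_{j>l}\vartheta(\overline{Y_{s_j}})\Big)h\,g',\qquad0\leq l\leq J,\\
f_{J+1}&=\E\ t\ten g\,\widehat\zeta_{k+1}\,g' .
\end{align*}
In $f_l$, the $j$-th factor is placed on $X_j(h)$. Each term of these averages is supported on an evident finite coset, which we call an \emph{edge}. For $f_{J+1}$ the edges come from the decorated entrance cosets of stage $k+1$. Terms with different parameters give different edges, even if their cosets coincide, and for $f_{-1}$ and $f_0$ we retain all the parameters $t,\ms s,\ms s',g_1,g_1',\Pi,s_0,\dots,s_J$ as labels.

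Each edge $e$ has a \emph{record} $\theta_e$, an affine map to the abelian normal subgroup of $\mc R_k$. In fixed coordinates, it lists the lamps on the sets $I_k$ or $Y_s$ occurring in $e$, and the syndromes of the copies carrying some $\tau_i$. For the edges of $f_{J+1}$ it lists only the syndromes.

A \emph{cell} is a coset $C$ with an affine map to $G_k'$ and an affine \emph{record} $\theta_C:C\to\mc R_k$, which are jointly injective. An edge incident to $C$ is identified with a subcoset of $C$, and carries an element $x_{C,e}\in\C[e]$. This is the weighted term of the relevant $f_l$ if $e$ is incoming, and minus that term if $e$ is outgoing. We put $x_C=\sum_ex_{C,e}$. There are five kinds of cells.

\emph{First cells.} For each $\ms s,g,g'$, take $\mc T_k\times\{\ms s\}\times g\F_2^{I_k}g'$, with record $\theta$. Its edges are those of $f_{-1}$, and are outgoing. Since $F\vartheta=F$, the average $\E_\Pi\phi_\Pi$ is within $O(\eps)$ of $F(\overline{I_k})$.

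\emph{Mixing cells, from $f_{-1}$ to $f_0$.} Fix the parameters other than $g,g'$. By Lemma \ref{l:reader}(4), there is an automorphism $\gamma$ of $V_*\oplus V_{k+1}\oplus V_{>k+1}$ fixing $V_*$ which carries $\Pi_0$ to $g_1Y_{s_0}$ and each $\Pi_j$ to $Y_{s_j}\subset X_j(h)$, in a fixed order. Let $\gamma'=\gamma^{-1}h$. Now choose $M_k$ by Lemma \ref{l:mixer}, with $O=O_k$, for all these $\gamma$ and $\gamma'$. The contribution to $f_0-f_{-1}$ is $t\ten\ms s$ tensored with
$$([M_k]\gamma-[M_k])\,\phi_\Pi\,\gamma'[M_k]^*+[M_k]\,\phi_\Pi\,(\gamma'[M_k]^*-[M_k]^*).$$
Expand this using that lemma. Each term is a scalar times a translate of $x_j\phi$ or $\phi x_j$, where $\phi$ is a conjugate of $\phi_\Pi$. So it is the image of an element of norm at most $\eps^2$ in the group algebra of $\F_2^{H_k\times I_k}\rtimes H_k$. This group is a cell. Its record is a fixed embedding in $\mc R_k$, which exists since $|H_k||I_k|=o(n)$. Its edges are the cosets $g_2\F_2^{I_k}g_3$ occurring in the expansion, indexed by the fixed parameters and the pair $(g_2,g_3)$. We choose the signs so that the $x_C$ add up to $f_{-1}-f_0$.

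\emph{Joining cells of index $l$, from $f_{l-1}$ to $f_l$, for $1\leq l\leq J$.} Fix the parameters other than $s_l,i_l,\Pi$, and allow arbitrary lamps on $X_l(h)$. The record lists $SA$ for that copy, and the same data as an edge for the other factors. The averages $\E\,\vartheta(\overline{Y_{s_l}})$ and $\E\,\tau_{i_l}$ differ by $O(\eps)$, by Lemma \ref{l:template}(1).

\emph{Last cells, from $f_J$ to $f_{J+1}$.} Fix $t,g,g',\vec i,\ms s',g_1,g_1'$ and $t'\in\mc T^0_{k+1}$. Take $t\,g\widehat Dg'$, where
$$D=\{t'\}\times\mc A_{k+1}\times\mc R_{k+1}^2\times\{\ms s'\}\times g_1\F_2^{I_{k+1}}g_1'.$$
The record lists the lamps on $I_{k+1}$ and the syndromes. Before decoration and weighting, the incoming and outgoing averages are both within $O(1/q)$ of $F(\overline{I_{k+1}})\ten[\mc A_{k+1}\times\mc R_{k+1}^2]$.

\emph{Exits.} For each $t,g,g',\vec i$, take the infinite coset $t\,g\widehat G_{k+1}g'$, with the syndromes as record. Its edges are those of $f_{J+1}$, and are incoming.

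There are quasi-polynomially many cells and edges, and by construction
\begin{equation}\label{e:network}
\sum_Cx_{C,e}=0,\qquad\sum_{C,e}\|x_{C,e}\|=O(k),\qquad{\sum_C}'\|x_C\|=O(1/q),
\end{equation}
where the last sum omits first cells and exits. Moreover, on an edge $e$ incident to $C$, the maps $(\pi,\theta_C)$ and $(\pi,\theta_e)$ have the same fibers. For joining cells this uses Lemma \ref{l:template}(2).

We now form a bipartite graph. Its nodes are the pairs $(C,\ms m)$ and $(e,\ms m')$ with $\ms m,\ms m'\in\mc M_k$, which we identify with the cosets
$$\{(\theta_C(u)\ms m,y,u)\mid u\in C,\ y\in\mc R_k\},\qquad\{(y,\theta_e(u)\ms m',u)\mid u\in e,\ y\in\mc R_k\}$$
in $\mc R_k\times\mc R_k\times G_k'$. Two such nodes are adjacent if $e$ is incident to $C$. They then both contain
$$e(\ms m,\ms m')=\{(\theta_C(u)\ms m,\theta_e(u)\ms m',u)\mid u\in e\},$$
and we attach to the pair the element $|\mc M_k|^{-2}x_{C,e}$, transported to this coset.

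Replacing $[\mc M_k]$ by $[\mc R_k]$ in the free coordinate costs $O(\eps)\|x_{C,e}\|$ for each incidence. So by \eqref{e:network}, the sums $x_{\ms n}$ at the nodes $\ms n$ that do not come from first cells or exits have total norm $O(1/q)$. The nodes coming from first cells are indexed by $\iota$, and $\ms N_kx_\iota=-z_\iota+O(\eps)$.

Declare the latter nodes special, with subspaces $L_\iota$. Put $a_k=k^2q_k\ms N_k$. Give the exit nodes equal weights, with total $b_k=(1+O(k^{-2}))a_k/a_{k+1}$. Give every other node the weight $q^2\ms N_k\|x_{\ms n}\|+1/\#\{\text{nodes}\}$, rounded up. Define
$$\omega_k=\Lambda^{-1}\sum\nolimits_{\ms n}\pm\sum\nolimits_{l\in\mc L_{\ms n}}u_l\ten1_{\ms n}.$$
The sum is over the nodes other than exits, with sign $+$ for cells and $-$ for edges.

For $\beta\in A(G_{k+1})$, let $\Phi_k\beta$ be the corresponding sum over the exit nodes, with $1_{\ms n}$ replaced by $\widehat\beta$, transported to $\ms n$ and constant in $y$. For $x\in C^*_r(G_{k+1})$ put
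$$\Psi_kx=b_k^{-1}\sum_{\ms n\ \mathrm{exit}}\ \sum_{l\in\mc L_{\ms n}}(\nu(l)-\nu(0))\ten\E_{\ms m'}\widehat x,$$
where $\widehat x$ is transported to $\ms n$ with $y=\theta_C(u)\ms m'$. Finally, let $y_k$ be the left side of the second identity of Lemma \ref{l:weights}, minus $\nu(0)\ten\E_\iota z_\iota$. That lemma gives
\begin{equation}\label{e:est}
\begin{gathered}
\|\omega_k\|=O(q\ms N_k),\qquad\|\Phi_k\|\leq b_k,\qquad\|\Psi_k\|\leq(1+k^{-2})/b_k,\\
\|\zeta_k+y_k-\Psi_k\zeta_{k+1}\|=O(q^{-2}\ms N_k^{-1}).
\end{gathered}
\end{equation}
In the last estimate, the special nodes cancel $\zeta_k-\nu(0)\ten\E z_\iota$, the exits cancel $\Psi_k\zeta_{k+1}$, and the other nodes contribute at most $\max\|x_{\ms n}\|/\ms w_{\ms n}$. The first two estimates also bound the sums of the moduli of the coefficients of the cosets involved. Note that $\omega_k=1$ on the entrance cosets, because a hyperplane of $L_\iota$ contains exactly $\Lambda$ lines.

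It remains to give the table of stage $k$. For a view $(t,\alpha,t',\alpha')$, apply the first rule that fits. The flag is $0$ unless stated otherwise.
\begin{enumerate}
\item[(T1)] The entry is everything in each of four cases: $\alpha$ is injective; $t'\in\mc T^1_{k+1}$; $t\in\mc T_k^0$ and $k>k_0$; $\ker\alpha$ is a line of an exit node and $\alpha'$ is injective.
\item[(T2)] Suppose that $\ker\alpha=l+l'$ for lines of adjacent nodes $(C,\ms m)$ and $(e,\ms m')$, and that $(t,t',\alpha')$ is the constant value of these coordinates on $e$. The entry is the set of register parts of $e(\ms m,\ms m')$. The flag is $j$ if $C$ is a joining cell of index $j$ and $e$ is incoming.
\item[(T3)] The entry is empty.
\end{enumerate}
The entry in (T2) has the form $(y+B')\ms q$. The subspace $B'$ depends only on the kind of incidence, on an element of $H_k$, and on $\Pi$, the $s_j$ and $\vec i$. So $|\mc B_k|$ is bounded by a polynomial independent of $C_2$. We fix $C_2$ large enough that this is a table, and take the reader from Lemma \ref{l:reader}.

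This constructs stage $k$ from stage $k+1$. To obtain all stages, start at a large $k_1$ with any $M_{k_1}$ given by Lemma \ref{l:mixer} and the table accepting everything, and descend to $k_0$. For each $k$, the index sets, incidences, coefficients and tables have only finitely many possibilities, independently of $k_1$. Pass to an ultraproduct as $k_1\to\infty$. These finite data stabilize. The remaining requirements are identities and independence conditions among finitely many vectors and automorphisms, together with the ways in which the automorphisms act on $V_*$, $V_k$ and $V_{>k}$. All of them are preserved. Let $\Gamma$ be the countable group generated by the automorphisms used, and replace $V$ by a countable invariant subspace containing all vectors used. This defines $G$ and $\G$.

\subsection*{The supports}
Write $\Phi_{<k}=\Phi_{k_0}\cdots\Phi_{k-1}$, and define $\Psi_{<k}$ likewise. Decorate their values by the reader of stage $k_0$, for a choice of $\vec i$ made below, so that they live on $G$. Let $\omega_k^0$ and $\omega_k^1$ be the restrictions of $\omega_k$ to $t\in\mc T_k^0$ and $t\in\mc T_k^1$. Only first cells contribute to $\omega_k^0$.

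\begin{lem}\label{l:supp}
\begin{enumerate}
\item $\Psi_{<k}y_k$ is supported on null elements.
\item $p(\Phi_{<k}(\omega_k^1+\Phi_k\omega_{k+1}^0))$ is within $a_{k_0}2^{-cn_k}$ of $\mc Z(L^1(\G))$. The same holds, with $k=k_0$, for the image under $p$ of the decoration of $\omega^0_{k_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider an element of the support. At stage $k$ it is accepted by (T2), or because $\alpha$ is injective. At each earlier stage it is accepted by (T1), with flag $0$. Indeed $t'\in\mc T^1$ there, except at stage $k-1$ for the term $\nu(0)\ten\E z_\iota$, which falls under the first or last case of (T1). Lemma \ref{l:reader}(1) gives functionals killing the labels of the lamps of all these readers.

The remaining lamps lie on a translate of $I_k$, or else on translates of $I_{k+1}$ and of the copies of stage $k+1$. The labels of $I_k$ and $I_{k+1}$ are independent modulo $V_*$. The reader of stage $k+1$ accepts with flag $0$, since its switch coordinate lies in $\mc T^0_{k+1}$. If the flag at stage $k$ is $l\neq0$, only the subset $Y_{s_l}$ of the $l$-th copy carries lamps, and we use Lemma \ref{l:reader}(4).

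The functionals obtained can be taken to agree on $V_*$, and they concern subspaces independent modulo $V_*$. They combine, after translation by the elements $g\in M_j$, into one functional. It kills all labels and equals $1$ on $\lambda$.

(2) Expand $\omega_k^1+\Phi_k\omega_{k+1}^0$ into indicators of cosets, and split each coset according to the view. No view that occurs is of type (T1). By Lemma \ref{l:reader}(2), the rejected part of each coset splits into $2^{o(n)}$ cosets whose decorations are blocked. For the $j$-th partition we use the fibers of the map to $\mc Q_j$.

Now take a view of type (T2). The only assigned lines in $\ker\alpha$ are $l$ and $l'$, so only the nodes $(C,\ms m)$ and $(e,\ms m')$ contribute, with coefficients $1/\Lambda$ and $-1/\Lambda$. By the remark on fibers after \eqref{e:network}, the accepted part of $(e,\ms m')$ is $e(\ms m,\ms m')$. If $C$ is an exit, then $\alpha'$ selects one first cell of stage $k+1$, and the register part selects the entrance coset. So the accepted part of the exit's contribution is again the indicator of $e(\ms m,\ms m')$, and the two cancel.

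If $C$ is finite, the accepted part of $(C,\ms m)$ consists of $e(\ms m,\ms m')$, which cancels, and of elements over $C\setminus e$ having the same $t$, $\pi$ and record as some element of $e$. Such elements occur in only two cases.

First, $C$ may be a joining cell of index $j$, with $e$ incoming. Then the lamps on the new copy $X_j(h)$ lie in $(\ker S\setminus\{0\})+\F_2^{Y_s}$, so they are good. That copy provides the vector $\kappa_{k+1,j}$, and the reader of stage $k$ provides $\lambda+\kappa_{k+1,j}$ because the flag is $j$. These elements form the complement of a coset in a coset of an elementary abelian group. They therefore split into $O(n)$ cosets, whose decorations are blocked.

Second, $C$ may be a last cell, with $e$ incoming. Then some translate of a new copy, other than $X_j(h)$, carries lamps. These lamps are good, as are those on $X_j(h)$, and Lemma \ref{l:reader}(3) applies. Splitting by the first extra lamp gives at most $2^{cn/2}$ blocked cosets.

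The map $\Phi_{<k}$ translates all these copies by fixed elements and adds coordinates and lamps belonging to earlier stages. The added coordinates fix the translated copies, and the added lamps are disjoint from them. So $\Phi_{<k}$ sends blocked cosets to combinations of blocked cosets. By \eqref{e:est}, the total mass of the coefficients before splitting is at most $a_{k_0}2^{o(k)}$. Lemma \ref{l:blocked} now gives the bound. Finally, $\omega^0_{k_0}$ is entirely rejected by (T3), and the same argument applies.
\end{proof}

\begin{thrm}\label{t:main}
There is a compact matrix quantum group $\G$ such that
$$\mc Z(L^1(\G))\neq\overline{\mathrm{span}}\{\vphi_q^\alpha\mid\alpha\in\mathrm{Irr}(\G)\}.$$
\end{thrm}

\begin{proof}
First let $\G$ be as constructed above, with $k_0$ large. Put
$$\omega=\sum_{k\geq k_0}\Phi_{<k}\omega_k,\qquad x_0=\sum_{k\geq k_0}\Psi_{<k}(\zeta_k+y_k-\Psi_k\zeta_{k+1}),\qquad x=x_0-\widehat\zeta_{k_0}.$$
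We have $\prod_{k_0\leq j<k}b_j\asymp a_{k_0}/a_k$. By \eqref{e:est} and $q_k\asymp k^4$, the $k$-th terms of the two series have norms $O(a_{k_0}k^{-2})$ and $O(a_{k_0}^{-1}k^{-2})$. So $\omega\in A(G)$, $x\in C^*_r(G)$, $\|x\|\leq2$ and $\|\omega\|\|x_0\|=O(k_0^{-2})$.

Every element in the image of $\Phi_{<k}$ or $\Psi_{<k}$ is supported on group elements with at least $k-k_0$ lamps. Hence, coefficientwise,
$$x=\sum_k\Psi_{<k}y_k,\qquad\omega=\widehat\omega^0_{k_0}+\sum_k\Phi_{<k}(\omega_k^1+\Phi_k\omega^0_{k+1}).$$
By Lemmas \ref{l:supp}(1) and \ref{l:null}, every quantum character functional annihilates $v\,i(x)$.

The value of $p(\beta)$ at an element of $\Pol(\G)$ involves only finitely many values of $\beta$. So Lemma \ref{l:supp}(2) provides a central functional $\omega'\in L^1(\G)$ with
$$\|\omega'-p(\omega)\|\leq2a_{k_0}\sum\nolimits_{k\geq k_0}2^{-cn_k}.$$
This tends to zero as $k_0\to\infty$, since $a_{k_0}$ is quasi-polynomial.

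On the support of $\widehat\zeta_{k_0}$ we have $\omega=1$. Therefore $\langle\omega,T_r\widehat\zeta_{k_0}\rangle$ is the product of the expectations of $F(\overline{I_{k_0}})$ and of the $\tau_{i_j}$, taken with respect to independent signs of mean $r$. By the law of large numbers and Lemma \ref{l:template}(1), we can choose $\vec i$ so that this product is $1-o(1)$. Now \eqref{e:pair} gives
$$\omega'(v\,i(x))=\tfrac12\langle\omega,T_rx_0\rangle-\tfrac12\langle\omega,T_r\widehat\zeta_{k_0}\rangle+o(1)=-\tfrac12+o(1).$$
For large $k_0$, the central functional $\omega'$ is thus outside the closed span of the $\vphi_q^\alpha$.

Finally, write $\Pol(\G)$ as an increasing union of finitely generated Hopf $*$-subalgebras $\Pol(\G_j)$. Let $E_j$ be the $\vphi$-preserving conditional expectation onto $L^\infty(\G_j)$. Then $\omega'\circ E_j\to\omega'$ in norm, and $\omega'$ restricts to a central functional on each $\G_j$. Composition with $E_j$ isometrically takes the quantum character functionals of $\G_j$ to those of $\G$. So \eqref{e:conj} must fail for one of the compact matrix quantum groups $\G_j$.
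\end{proof}

\begin{remark}
By \cite[\S8]{DKV}, the dual of this quantum group is non-unimodular and lacks the central approximation property. Our construction uses the crossed product by $\Gamma$ in an essential way. It does not decide \eqref{e:conj} for the quantum groups $SU_q(2n+1)$ singled out in \cite{AC}.
\end{remark}

\end{document}
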